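\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}

\title{A short proof for infinite versions of $(p,q)$-theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    We give a short proof of a theorem of Jung and P\'alv\"olgyi: a uniform hypergraph with the fractional Helly property and with independent sets of every finite size has an infinite independent set.
    We label vertices by pairs of integers and apply Ramsey's theorem once, with two colors.
    The argument also gives the stronger form of their theorem.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $H$ be a $q$-uniform hypergraph on a possibly infinite vertex set $V(H)$. For $S \subset V(H)$, write $H[S]$ for the subhypergraph induced by $S$ and $e(H[S])$ for its number of edges. The set $S$ is \emph{independent} if none of its $q$-subsets is an edge, and it is a \emph{clique} if all of them are. The hypergraph has the \emph{fractional Helly property} if to every $\alpha>0$ there belongs a $\beta>0$ such that each finite $S \subset V(H)$ with $e(H[S]) \geq \alpha\binom{|S|}{q}$ contains a clique of size at least $\beta|S|$.

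The motivating example is the hypergraph $\mathcal{K}_d^{(d+1)}$ on the nonempty compact convex sets in $\mathbb{R}^d$, in which $d+1$ sets form an edge when they have a common point. Two classical results of combinatorial convexity describe it.

\begin{theorem}[Alon and Kleitman \cite{AK}]\label{thm:pq}
    For all integers $p \geq d+1$ there is a finite $C(p,d)$ such that every family of vertices of $\mathcal{K}_d^{(d+1)}$ with no independent subfamily of size $p$ can be pierced by $C(p,d)$ points.
\end{theorem}

\begin{theorem}[Katchalski and Liu \cite{KL}]\label{thm:fh}
    The hypergraph $\mathcal{K}_d^{(d+1)}$ has the fractional Helly property.
\end{theorem}

Keller and Perles \cite{KP}, working with balls pierced by $k$-flats, introduced $(\aleph_0,q)$-theorems, which reach a finite piercing set while excluding only infinite independent subfamilies. Jung and P\'alv\"olgyi then found an abstract result that reduces many such theorems to their finite counterparts.

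\begin{theorem}[Jung and P\'alv\"olgyi \cite{JP}]\label{thm:main}
    Let $H$ be a $q$-uniform hypergraph with the fractional Helly property. If $H$ has independent sets of every finite size, then it has an infinite independent set.
\end{theorem}

Here is a typical application. Others, for hyperplanes, lattice points and colorful families, can be found in \cite{JP}.

\begin{corollary}[Jung and P\'alv\"olgyi \cite{JP}]\label{cor:convex}
    A family $\mathcal{F}$ of nonempty compact convex sets in $\mathbb{R}^d$ can be pierced by finitely many points, provided that each of its infinite subfamilies has $d+1$ members with a common point.
\end{corollary}

\begin{proof}
    The fractional Helly property passes to induced subhypergraphs. By Theorems~\ref{thm:fh} and~\ref{thm:main}, the independent subfamilies of $\mathcal{F}$ therefore have bounded size, and Theorem~\ref{thm:pq} applies.
\end{proof}

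The purpose of this note is to simplify the proof of Theorem~\ref{thm:main}. The only earlier proof we know of is the one in \cite{JP}. It starts from disjoint independent sets of rapidly growing sizes and thins them out infinitely many times, treating the $(q-1)$-tuples of vertices one by one. It then passes to a limit, checks that enough vertices have survived, and repeats all of this in a backward induction on the length of the tuples. In the end, whether $q$ vertices from different sets form an edge depends only on the first vertex.

We keep from \cite{JP} the plan of homogenizing a sequence of independent sets, as well as the short count in Claim~\ref{cl:count}. The whole thinning procedure, with its limit, size estimates and induction, is replaced by one red-blue coloring of the $2q$-subsets of $\N=\{1,2,\ldots\}$. Our only tool is the textbook form of Ramsey's theorem.\footnote{For completeness, here is the usual proof, by induction on $r$. The case $r=1$ is the pigeonhole principle. For $r>1$, let $X_0=\N$. Given the infinite set $X_{i-1}$, let $x_i=\min X_{i-1}$, and by induction choose an infinite $X_i \subset X_{i-1}\setminus\{x_i\}$ such that $\{x_i\}\cup T$ has the same color $c_i$ for all $(r-1)$-sets $T \subset X_i$. Take a color $c$ that equals $c_i$ for infinitely many $i$, and let $X=\{x_i : c_i=c\}$.}

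\begin{theorem}[Ramsey \cite{Ramsey}]\label{thm:ramsey}
    For every positive integer $r$ and every red-blue coloring of the $r$-subsets of $\N$, there is an infinite $X \subset \N$ all of whose $r$-subsets have the same color.
\end{theorem}

Deducing one Ramsey-type statement from another by coding points as tuples is a familiar device in model theory and structural Ramsey theory. Colorings on a sequence of growing finite sets, written as a triangular array of pairs, are also studied in set theory in connection with the ideal $\mathcal{ED}_{\mathrm{fin}}$; see Hru\v{s}\'ak, Meza-Alc\'antara, Th\"ummel and Uzc\'ategui \cite{HMTU}. We claim no novelty for the statement of Lemma~\ref{lem:hom}, which can also be obtained from the homogenization in \cite{JP} and the pigeonhole principle. Our contribution is the direct route to it, and hence to Theorem~\ref{thm:main}.

Section~\ref{sec:proof} contains the proof. In Subsection~\ref{subsec:final} we also derive the strengthening of Theorem~\ref{thm:main} that is used in \cite{JP} for axis-parallel boxes.

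\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Given pairwise disjoint vertex sets $W_1, W_2, \ldots$, call a $q$-subset of their union \emph{crossing} if it has at most one vertex in each $W_i$. In Subsection~\ref{subsec:count} we see that, under the fractional Helly property, the crossing $q$-sets of $q$ large independent sets cannot all be edges. In Subsection~\ref{subsec:hom} we arrange that either all crossing $q$-sets are edges or none is. Subsection~\ref{subsec:final} combines the two.

\subsection{What the fractional Helly property forbids}\label{subsec:count}

The following observation comes from \cite[Section~2.1]{JP}, where the forbidden configuration is modeled on one studied by Holmsen \cite{Holmsen}.

\begin{claim}\label{cl:count}
    If a $q$-uniform hypergraph has the fractional Helly property, then there is a positive integer $t$ such that any $q$ pairwise disjoint independent sets $W_1, \ldots, W_q$ of size $t$ have a crossing $q$-set that is not an edge.
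\end{claim}

\begin{proof}
    Let $\beta$ belong to $\alpha=q^{-q}$, and take $t>(q-1)/\beta$. If all crossing $q$-sets were edges, then $S=W_1\cup\cdots\cup W_q$ would span at least $t^q=\alpha|S|^q \geq \alpha\binom{|S|}{q}$ edges, and so it would contain a clique of size at least $\beta qt>q(q-1)$. This clique would have $q$ vertices in some $W_i$, but $W_i$ is independent.
\end{proof}

\subsection{Homogenization in one step}\label{subsec:hom}

A vertex in a sequence of finite sets is described by two integers: its position within its set, and the index of that set. The idea is to apply Ramsey's theorem to both at once.

\begin{lemma}\label{lem:hom}
    Let $H$ be a $q$-uniform hypergraph with independent sets of every finite size, and let $t_1, t_2, \ldots$ be positive integers. Then there are pairwise disjoint independent sets $W_1, W_2, \ldots$ with $|W_i|=t_i$ such that either all their crossing $q$-sets are edges, or none is.
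\end{lemma}

\begin{proof}
    Deleting finitely many vertices leaves independent sets of every finite size, so we can successively choose pairwise disjoint independent sets $V_1, V_2, \ldots$ with $|V_y|=y$. Write $V_y=\{v(1,y), \ldots, v(y,y)\}$. Color a set of $2q$ positive integers $x_1<y_1<x_2<y_2<\cdots<x_q<y_q$ red if
    \[
        \{v(x_1,y_1),\, v(x_2,y_2),\, \ldots,\, v(x_q,y_q)\}
    \]
    is an edge of $H$, and blue otherwise. By Theorem~\ref{thm:ramsey}, all $2q$-subsets of some infinite $X \subset \N$ have the same color.

    Cut $X$, in increasing order, into consecutive blocks of sizes $t_1+1, t_2+1, \ldots$. Let $b_i$ be the largest element of the $i$-th block, let $A_i$ be the rest of that block, and put
    \[
        W_i=\{v(a,b_i) : a \in A_i\} \subset V_{b_i}.
    \]
    These sets are pairwise disjoint and independent, and $|W_i|=t_i$. A crossing $q$-set has the form $\{v(a_1,b_{i_1}), \ldots, v(a_q,b_{i_q})\}$ with $i_1<\cdots<i_q$ and $a_j \in A_{i_j}$. Its labels lie in $X$ and satisfy
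    \[
        a_1<b_{i_1}<a_2<b_{i_2}<\cdots<a_q<b_{i_q}.
    \]
    Hence it is an edge if and only if the color of $X$ is red.
\end{proof}

\subsection{Finishing the proof}\label{subsec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Take $t$ from Claim~\ref{cl:count} and apply Lemma~\ref{lem:hom} with every $t_i=t$. By the claim, some crossing $q$-set of $W_1, W_2, \ldots$ is not an edge, so by the lemma none is. Choosing one vertex from each $W_i$ gives an infinite independent set.
\end{proof}

The fractional Helly property served only to exclude the first alternative of Lemma~\ref{lem:hom}. To assume just this much, call an infinite sequence of pairwise disjoint, nonempty, finite independent sets \emph{complete} if all its crossing $q$-sets are edges.

\begin{theorem}\label{thm:general}
    Let $t_1, t_2, \ldots$ be positive integers, and let $H$ be a $q$-uniform hypergraph that has no complete sequence with sizes $t_1, t_2, \ldots$. If $H$ has independent sets of every finite size, then it has an infinite independent set.
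\end{theorem}

\begin{proof}
    The sequence given by Lemma~\ref{lem:hom} is not complete, so none of its crossing $q$-sets is an edge. Choose one vertex from each of its sets.
\end{proof}

The case $t_1=t_2=\cdots=t$ is the strengthening in \cite[Section~2.3]{JP}, where the hypothesis is called $M_{\aleph_0}^{(q)}(t)$-freeness. The case $t_i=i$ gives an exact criterion: $H$ has no complete sequence with sizes $1,2,3,\ldots$ if and only if every induced subhypergraph of $H$ with independent sets of every finite size has an infinite one. One direction is Theorem~\ref{thm:general}, applied to the induced subhypergraph. For the other, the union of such a complete sequence contains independent sets of every finite size, while each of its independent subsets meets at most $q-1$ sets of the sequence and is therefore finite.

\end{document}
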